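\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Optimal Error Bounds for Truncation Approximations to\\
Markov Chain Equilibrium Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how accurately the equilibrium distribution of a countable
Markov chain can be computed from finitely many rows of its transition matrix and
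a finite family of Lyapunov functions. For every truncation set, we identify the
best possible upper and lower bounds on an equilibrium expectation. They result
from applying a simple linear bound to the best concave transformation of the
Lyapunov functions. The linear bound needs a fixed number of linear solves, and is
never weaker than the expectation bound of Infanger and Glynn. Their convergence
theory requires integrable Lyapunov functions. We replace this requirement by a
necessary and sufficient condition, and show that no algorithm can do without that
condition. We also give a computable weighted total variation bound. For a single
Lyapunov function satisfying a growth condition, it is asymptotically equal,
constant included, to the smallest error that any algorithm can guarantee.
\end{abstract}

\noindent\textbf{AMS subject classifications.} 60J10, 60J22, 60J27, 65C40, 90C05, 90C40

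\section{Introduction}

Consider a Markov chain $X=(X_n:n\ge0)$ on a countable state space $S$, whose
transition matrix $P$ is irreducible and positive recurrent, and write $\pi$ for
its equilibrium distribution. A numerical method for $\pi$ can inspect only the
rows of $P$ indexed by a finite truncation set $A$. To certify its error, the
method needs some information about the other rows, and this usually takes the
form of a Lyapunov inequality.

The study of truncation goes back to \citet{Seneta67}. Conditions for convergence
were given by \citet{Wolf80}, \citet{Seneta80} and \citet{IGL22}, among others.
Error bounds under ergodicity, monotonicity or drift hypotheses appear in
\citet{Tweedie98}, \citet{Masuyama15} and \citet{LiuLi18}. \citet{CS84} described
all equilibrium distributions compatible with a given substochastic matrix;
\citet{ZIG22} extended this description and noted that it yields the best bounds
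available from that matrix alone. \citet{Dayar11} combined it with a Lyapunov tail
bound. Linear programming methods based on moment bounds are reviewed by
\citet{Kuntz21}.

The closest work to ours is \citet{IG22}. They use Lyapunov functions $g_1,g_2$ to
control excursions from a finite set $K$, and obtain computable bounds on
equilibrium expectations and on the weighted total variation error. Their bounds
require an auxiliary matrix on $K$ to be irreducible, and are shown to converge
when $\pi g_1$ and $\pi g_2$ are finite. \citet{GZ25} derive related bounds from
cycles at a single state, and report comparable accuracy. Neither paper determines
the best bound that the data permit, or whether an integrability hypothesis is
needed at all.

We answer both questions by treating the unseen rows as chosen by an adversary,
subject only to the Lyapunov inequalities. The convergence question turns on the
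\emph{defect} $\gamma=\pi(Pg-g)$ of the Lyapunov function $g$. It is non-negative,
and it vanishes when $\pi g<\infty$, but also much more generally. Our results are:
\begin{enumerate}[label=\arabic*)]
\item An algorithm whose number of linear solves does not depend on $K$, which
needs no auxiliary irreducibility, and whose expectation bounds are always at least
as tight as those of \citet{IG22} (Section~\ref{sec:alg});
\item An exact formula for the best possible bounds, for every truncation set, every
reward function, and any number of Lyapunov functions, with a closed form in the
principal special case (Section~\ref{sec:opt});
\item The limit of these bounds as $A$ increases to $S$. For one Lyapunov function,
with $Pg\le g-r$ off $K$, the bounds on $\pi f$ converge to $\pi f$ if and only if
$\gamma=0$ or $(f-\pi f)/r\to0$ as $g\to\infty$ (Section~\ref{sec:conv});
\item A computable weighted total variation bound and matching lower bounds for
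all algorithms, with the exact asymptotic constant for one Lyapunov function
(Section~\ref{sec:tv});
\item An extension of the algorithm to Markov jump processes, with no condition on
the jump rates (Section~\ref{sec:jump}).
\end{enumerate}
Section~\ref{sec:role} gives examples. They show that $\gamma=0$ is strictly weaker
than $\pi g<\infty$, and that the Lyapunov assumption of \citet{IG22} does not by
itself allow any method to produce convergent bounds. We report no numerical
experiments.

Several of our tools are borrowed. The algorithm combines the mixture
representation of \citet{CS84} with the drift inequality of \citet{GZ08}. The
optimality proof follows the occupation measure approach to average reward control
that began with \citet{Manne60}, and concave functions enter for the same reason
as in the theorem of \citet{Strassen65} on supermartingale couplings. Concave
transformations of Lyapunov functions are also standard in the study of
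convergence rates; see \citet{DFMS04}. For a single, fully specified chain,
complete drift certificates for average costs were recently given by
\citet{BMSS26}.

\section{A Description of the Algorithm}\label{sec:alg}

Measures are row vectors and functions are column vectors. We write $e$ for the
constant function $1$, $e_z$ for the indicator of $z$, and $\delta_z$ for the unit
mass at $z$. Inequalities in $\R^m$ are componentwise. A function is
\emph{coercive} if its sublevel sets are finite. With
$\tau_z=\inf\{n\ge1:X_n=z\}$, the invariant measure of any irreducible recurrent
chain satisfies
\begin{equation}\label{eq:regen}
\frac{\pi(y)}{\pi(z)}=E_z\sum_{j=0}^{\tau_z-1}I(X_j=y).
\end{equation}
The following assumption is in force throughout.

\begin{assumption}\label{A}
There are a finite non-empty set $K$ and known functions $g,r:S\to\R_+^m$ such that
$g=0$ on $K$, $Pg$ is finite on $K$, $\bar r=r_1+\dots+r_m\ge1$, and
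\[
Pg\le g-r\quad\text{on }K^c .
\]
\end{assumption}

The setting of \citet{IG22} and \citet{GZ25} is the case $m=2$, $r_2=e$, with
their Lyapunov functions extended by zero to $K$. Put
\[
\bar g=g_1+\dots+g_m,\qquad k=g-r,\qquad d=Pg-g .
\]
A \emph{reward} is a function $f$ for which $|f|/\bar r$ is bounded. We shall use
the comparison theorem \citep[Theorem 14.2.2]{MT09}, which needs no irreducibility:
under the drift inequality of Assumption~\ref{A}, the expected sum of $\bar r$
accumulated from $x$ before reaching $K$ is at most $\bar g(x)$.

The next lemma is a form of the inequality of \citet{GZ08}.

\begin{lemma}\label{lem:drift}
Let $P$ be irreducible and recurrent, with invariant measure $\pi$. Let
$\psi:S\to\R_+$ satisfy $P\psi<\infty$ everywhere and $P\psi\le\psi$ outside a
finite set. Then $P\psi-\psi$ is $\pi$-integrable, and
\[
\pi(P\psi-\psi)=\pi(z)\lim_{n\to\infty}E_z[\psi(X_n);\tau_z>n]\ge0 .
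\]
The limit is zero if $\psi$ is bounded or $\pi$-integrable.
\end{lemma}

\begin{proof}
Since $P\psi-\psi$ is bounded above, each $\psi(X_n)$ is $P_z$-integrable, and
\[
E_z\sum_{j=0}^{(\tau_z\wedge n)-1}(P\psi-\psi)(X_j)=E_z[\psi(X_n)-\psi(z);\tau_z>n].
\]
By \eqref{eq:regen}, the contribution of $(P\psi-\psi)^+$ to the left side
increases to the finite limit $\pi(P\psi-\psi)^+/\pi(z)$. The right side is at
least $-\psi(z)P_z(\tau_z>n)$, which tends to zero. Hence the contribution of the
negative part also has a finite limit, and the identity follows. For the last
claim, use recurrence or the equality
$\sum_nE_z[\psi(X_n);\tau_z>n]=\pi\psi/\pi(z)$.
\end{proof}

Thus $d$ is $\pi$-integrable and the defect $\gamma=\pi d$ lies in $\R^m_+$. Since
$r\le-d$ on $K^c$, every reward is $\pi$-integrable.

Now fix a finite set $A$ with $K\subseteq A\ne S$. Let $D\subseteq A$ be a set known
to contain every state of $A$ that can be entered in one step from $A^c$. The
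choice $D=A$ is always available, and is the one implicit in \citet{IG22}. Let
$T=\inf\{n\ge0:X_n\notin A\}$ and $H=(P(x,y):x,y\in A)$. By irreducibility,
$N=(I-H)^{-1}=\sum_jH^j$ exists. For $x\in A$ and $y\in S$, put
\[
M(x,y)=E_x\sum_{j=0}^{T}I(X_j=y),\qquad
\omega_x=\frac{M(x,\cdot)}{(Me)(x)}=\frac{M(x,\cdot)}{E_xT+1}.
\]
The vector $Mw$ is obtained by applying $N$ to
$w(\cdot)+\sum_{y\notin A}P(\cdot,y)w(y)$, so it costs one linear solve. The
probability $\omega_x$ is the exit approximation of \citet{Seneta80}, except that
the exit state is also counted. Splitting the path at $\tau_z$ gives, for $z\in A$,
\begin{equation}\label{eq:ratio}
\frac{\omega_z(y)}{\omega_z(z)}=E_z\sum_{j=0}^{T\wedge(\tau_z-1)}I(X_j=y)
\le\frac{\pi(y)}{\pi(z)} .
\end{equation}

Let $\nu$ and $\sigma$ be the restrictions of $\sum_{y\notin A}\pi(y)P(y,\cdot)$ to
$A$ and to $A^c$. The equilibrium equations on $A$ show that $\pi=\nu N$ there. The
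equations on $A^c$ then yield
\begin{equation}\label{eq:mix}
\pi=\sum_{x\in D}\nu(x)M(x,\cdot)+\sigma .
\end{equation}
So $\pi$ is a mixture of the $\omega_x$, $x\in D$, and the $\delta_y$, $y\in A^c$.

Define $d_A=d$ on $A$ and $d_A=-r$ on $A^c$. This is a known function, and
$\pi d_A\ge\gamma\ge0$. From $Nd(x)=E_xg(X_T)-g(x)$ we get
$Md_A(x)=E_xk(X_T)-g(x)$. In particular, for $z\in K$,
\[
\rho(z):=\omega_zd_A=\frac{E_zk(X_T)}{E_zT+1}\ge0 .
\]
For $c\in\R^m_+$ we have $\pi f\le\pi(f+c\cdot d_A)$, and \eqref{eq:mix} bounds the
right side. This proves our basic bound.

\begin{theorem}\label{thm:linear}
For a reward $f$, let
\[
U(f)=\inf_{c\in\R_+^m}\max\Big\{\max_{x\in D}\omega_x(f+c\cdot d_A),\
\sup_{y\notin A}\big(f(y)-c\cdot r(y)\big)\Big\}
\]
and $L(f)=-U(-f)$. Then $L(f)\le\pi f\le U(f)$.
\end{theorem}

Both bounds use the same $m+2$ linear solves with matrix $I-H$, followed by a
convex minimization in $m$ variables. They are finite, as one sees by taking all
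$c_i$ large. The supremum over $A^c$ may be replaced by any analytic upper bound.

To estimate $U(f)$, we use a maximum principle.

\begin{lemma}\label{lem:max}
Let $F\subseteq A$ and let $w$ be $\pi$-integrable. If $w\le0$ on $F^c$ and
$Mw\le0$ on $F$, then $Mw\le0$ on $A$.
\end{lemma}

\begin{proof}
The terms $w(X_j)$ collected before the first visit to $F$ are non-positive. If
that visit occurs before $T$, the remaining terms have non-positive conditional
expectation, by the strong Markov property.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $m=2$ and $r_2=e$, and suppose that
$h_i(x)\ge\sum_{y\notin A}P(x,y)g_i(y)$ for $x\in A$. Then
\begin{equation}\label{eq:compare}
\min_{x\in K}\frac{Nr_1(x)}{N(e+h_2)(x)}\le L(r_1)\le\pi r_1\le U(r_1)\le
\max_{x\in K}\frac{N(r_1+h_1)(x)}{Ne(x)+1}.
\end{equation}
\end{proposition}

\begin{proof}
Note that $E_xg_i(X_T)\le Nh_i(x)$. Let $\theta$ be the right side of
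\eqref{eq:compare}, and put $w=r_1+d_{A,1}-\theta e$. Then $w\le0$ on $K^c$, while
for $x\in K$,
\[
Mw(x)=Nr_1(x)+E_xg_1(X_T)-\theta(Ne(x)+1)\le0 .
\]
Lemma~\ref{lem:max}, with $c=(1,0)$, gives $U(r_1)\le\theta$. Next let $\ell$ be the
left side, and put $w=-r_1+\ell(e+d_{A,2})$. Again $w\le0$ on $K^c$, and on $K$ we
have $Mw\le-Nr_1+\ell N(e+h_2)\le0$. With $c=(0,\ell)$, this gives
$U(-r_1)\le-\ell$.
\end{proof}

\begin{remark}
Put $a=NI_K$, where $I_K$ is the indicator of $K$. Decomposing a path at its visits
to $K$ shows that, in our notation, the expectation bounds in Section 3 of
\citet{IG22} are
\[
\frac{\min_K(Nr_1/a)}{\max_K(N(e+h_2)/a)}\le\pi r_1\le
\frac{\max_K(N(r_1+h_1)/a)}{\min_K(Ne/a)} .
\]
This interval always contains the outer interval in \eqref{eq:compare}. The latter
uses the same input, and needs four linear solves whatever the size of $K$.
\end{remark}

In asymptotic statements, $S$ is infinite, $A_n\nearrow S$, and $D=A_n$. An index
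$n$ marks quantities computed from $A_n$. The middle term of \eqref{eq:ratio}
increases to the right side as $n\to\infty$. Moreover, $d_{A_n}\to d$ pointwise and
$|d_{A_n}|\le|d|$. Hence, by dominated convergence,
\begin{equation}\label{eq:limits}
\omega^n_xw\to\pi w\quad(x\in S,\ \pi|w|<\infty),\qquad
\rho_n(z)\to\gamma\quad(z\in K).
\end{equation}

\section{Optimal Bounds for Equilibrium Expectations}\label{sec:opt}

We now grant an algorithm full knowledge of $g$, $r$, $f$, $D$ and the rows
$P(x,\cdot)$, $x\in A$. Put $J=D\cup A^c$. A transition matrix $P'$ on $S$ is
\emph{admissible} if it has the same rows as $P$ on $A$ and if, for $y\notin A$, the
row $P'(y,\cdot)$ is concentrated on $J$ and satisfies $P'g(y)\le k(y)$.

Let $\C$ be the set of irreducible admissible matrices. Each $P'\in\C$ is positive
recurrent by Foster's criterion, and satisfies Assumption~\ref{A}. Writing $\pi'$
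for its equilibrium distribution, set
\[
U^*(f)=\sup_{P'\in\C}\pi'f,\qquad L^*(f)=-U^*(-f).
\]
Any valid interval for $\pi f$ computed from the data must contain
$[L^*(f),U^*(f)]$. This applies to the intervals of \citet{IG22} and \citet{GZ25},
and to $[L(f),U(f)]$.

A \emph{flow} is a pair $(\mu,P')$, where $P'$ is admissible and $\mu$ is a
non-negative measure with $\mu\bar r<\infty$. It \emph{carries} a probability
$\alpha$ to a probability $\alpha'$ if $\mu-\mu P'=\alpha-\alpha'$. Countably many
flows $(\mu_i,P_i)$ can be added, provided that $\mu=\sum_i\mu_i$ satisfies
$\mu\bar r<\infty$. Indeed, put
\[
P'(x,\cdot)=\sum_i\frac{\mu_i(x)}{\mu(x)}P_i(x,\cdot),
\]
using $P(x,\cdot)$ when $\mu(x)=0$. Then $P'$ is admissible and
$\mu P'=\sum_i\mu_iP_i$.

Call a probability $\mu$ \emph{attainable} if $\mu=\mu P'$ for some flow
$(\mu,P')$. For $0<\eta<1$, the sum of the flows $((1-\eta)\mu,P')$ and
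$(\eta\pi,P)$ has a matrix that allows every transition of $P$. Therefore
\begin{equation}\label{eq:attain}
(1-\eta)\mu+\eta\pi\text{ is the equilibrium distribution of a member of }\C,
\end{equation}
and so $\mu f\le U^*(f)$ for every attainable $\mu$.

Let $V$ be the set of $\xi\in\R^m$ such that $\xi\ge\alpha g$ for some probability
$\alpha$ on $J$. This convex set contains $g(J)$ and $k(A^c)$, and equals $\R_+^m$
when $D=A$. Let $\Phi$ be the set of concave, non-decreasing functions
$\phi:V\to\R_+$. We can now state our main result.

\begin{theorem}\label{thm:dual}
Suppose that $D=A$, or that every $g_i$ is coercive. For each reward $f$, $U^*(f)$
is the smallest $\theta$ for which there exists $\phi\in\Phi$ with
\begin{align}
f(y)-\theta&\le\phi(g(y))-\phi(k(y)),&&y\in A^c,\label{eq:a}\\
E_x\Big[\sum_{j=0}^T(f(X_j)-\theta)+\phi(k(X_T))\Big]&\le\phi(g(x)),&&x\in D.
\label{eq:b}
\end{align}
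\end{theorem}

The choices $\phi(\xi)=c\cdot\xi$ give Theorem~\ref{thm:linear}. So all the
remaining information in the Lyapunov inequalities is captured by concave
transformations.

\begin{proof}
Suppose that $(\theta,\phi)$ satisfies \eqref{eq:a} and \eqref{eq:b}, and let
$P'\in\C$. Put $\psi=\phi(g)$ on $J$ and $\psi=0$ elsewhere. Since $V$ has interior
points, $\phi$ lies below an affine function, so $P'\psi<\infty$. Jensen's
inequality, which needs no continuity in finite dimensions, gives
$P'\psi\le\phi(k)\le\psi$ on $A^c$.

Let $w=P\psi-\psi$ on $A$ and $w=\phi(k)-\psi$ on $A^c$. Then $w\ge P'\psi-\psi$,
and $w\le0$ on $A^c$, so $w$ is $\pi'$-integrable by Lemma~\ref{lem:drift}. Also
$Mw(x)=E_x\phi(k(X_T))-\psi(x)$. Our two conditions thus say that $f+w\le\theta$ on
$A^c$ and that $\omega_x(f+w)\le\theta$ for $x\in D$. Applying \eqref{eq:mix} to
$P'$, we obtain
\begin{equation}\label{eq:weak}
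\pi'f\le\pi'f+\pi'(P'\psi-\psi)\le\pi'(f+w)\le\theta .
\end{equation}
Hence $U^*(f)\le\theta$.

For the converse, let $\theta=U^*(f)$, and call $\mu(f-\theta e)$ the \emph{value}
of a flow $(\mu,P')$. By \eqref{eq:attain}, a flow with $\mu=\mu P'$ has
non-positive value. Fix $z\in K$, and let $u(x)$ be the supremum of the values of
the flows that carry $\delta_x$ to $\delta_z$. We construct $\phi$ from $u$ in three
steps.

\emph{Step 1: $|u|\le C(1+\bar g)$ for some constant $C$.}
Let $\kappa_{x,y}$ be the expected occupation measure of $X$, started at $x$, before
it reaches $y$, with $\kappa_{x,x}=0$. By \eqref{eq:regen} and irreducibility, it is
dominated by a multiple of $\pi$. So $(\kappa_{x,y},P)$ is a flow, and it carries
$\delta_x$ to $\delta_y$. The comparison theorem gives
\begin{equation}\label{eq:kappa}
\kappa_{x,z}\bar r\le\bar g(x)+\max_{a\in K}\kappa_{a,z}\bar r ,
\end{equation}
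which yields the lower bound on $u$.

Next, suppose that a flow carries a probability $\alpha$ on $A$ to $\delta_z$.
Adding $\sum_a\alpha(a)\kappa_{z,a}$ produces a flow with $\mu=\mu P'$. The original
flow therefore has value at most $C_1=\max_{a\in A}|\kappa_{z,a}(f-\theta e)|$. In
particular, $u\le C_1$ on $A$.

Finally, let $(\mu,P')$ carry $\delta_x$ to $\delta_z$, with $x\notin A$. Let $\mu_1$
be the expected occupation measure of the $P'$-chain from $x$ before it enters $A$.
By the comparison theorem, $\mu_1\bar r\le\bar g(x)$. So entry is certain, and
$(\mu_1,P')$ carries $\delta_x$ to the entrance distribution $\alpha$. On $A^c$ we
have $\mu=\delta_x+\mu P'$, and iterating this equation gives $\mu\ge\mu_1$. Thus
$(\mu-\mu_1,P')$ is a flow carrying $\alpha$ to $\delta_z$. It follows that the value
of $\mu$ is at most $C_1+\bar g(x)\sup(|f-\theta e|/\bar r)$.

\emph{Step 2: if $p$ is the row at $x$ of an admissible matrix, then}
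\begin{equation}\label{eq:bellman}
u(x)\ge f(x)-\theta+pu .
\end{equation}
The measure $\delta_x$, with that matrix, carries $\delta_x$ to $p$. Fix a finite
set $B$ and $\eta>0$. For $y\in B$, choose a flow $\mu_y$ carrying $\delta_y$ to
$\delta_z$ with value at least $u(y)-\eta$. For $y\notin B$, take
$\mu_y=\kappa_{y,z}$. By \eqref{eq:kappa} and $p\bar g<\infty$, the sum
$\delta_x+\sum_yp(y)\mu_y$ is a flow. It carries $\delta_x$ to $\delta_z$, so its
value is at most $u(x)$. Let $\eta\to0$ and $B\nearrow S$. Step 1 and
\eqref{eq:kappa} justify dominated convergence, and \eqref{eq:bellman} follows.

\emph{Step 3: construction of $\phi$.} For $\xi\in V$, put
\[
\phi(\xi)=\sup\{\alpha u:\alpha\text{ is a probability on }J,\ \alpha g\le\xi\}.
\]
This function is concave and non-decreasing, and it is finite by Step 1. Clearly
$u\le\phi(g)$ on $J$. For $y\notin A$, the probabilities in the definition of
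$\phi(k(y))$ are exactly the admissible rows at $y$. So \eqref{eq:bellman} gives
\[
f(y)-\theta+\phi(k(y))\le u(y)\le\phi(g(y)),
\]
which proves \eqref{eq:a}. On $A$, take $p=P(x,\cdot)$ in \eqref{eq:bellman} and
multiply the resulting system by $N\ge0$. This gives
\[
u(x)\ge E_x\Big[\sum_{j=0}^{T-1}(f(X_j)-\theta)+u(X_T)\Big].
\]
Together with the preceding display, it proves \eqref{eq:b}.

Both conditions are unchanged when a constant is added to $\phi$. It remains only
to check that $\phi$ is bounded below. There is a finite $F\subseteq J$ such that
each $y\in J$ has $g(y)\ge g(x)$ for some $x\in F$. If $D=A$, take $F=\{z\}$. In the
coercive case, take any $x_0\in J$ together with the finitely many $y\in J$ for
which $g(y)\not\ge g(x_0)$. Any $\alpha$ can be moved onto $F$ without increasing
$\alpha g$, so $\phi\ge\min_Fu$.
\end{proof}

\begin{remark}
Suppose that $m=1$, $D=A$, $k$ is coercive, and the rows in $A$ have finite support.
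Then the optimization is essentially finite. Choose $t\ge1$ at least as large as
$g$ on $A$ and as every possible value of $k(X_T)$. Let
$B=\{y\notin A:k(y)\le t\}$, and let $Z$ be the finite set
$(\{0,t\}\cup g(A\cup B)\cup k(B))\cap[0,t]$. Interpolate a feasible $\phi$ linearly
between the points of $Z$, and continue beyond $t$ with the last slope $s$. The new
function minus the old one vanishes on $Z$ and is non-decreasing on $[t,\infty)$,
so feasibility is preserved. Hence $U^*(f)$ is the value of a finite linear program
in $\theta$ and $(\phi(\xi):\xi\in Z)$, with the one further convex constraint
$\sup_{y\notin A\cup B}(f(y)-sr(y))\le\theta$.
\end{remark}

When $m=1$ and $D=A$, some extreme chains can be written down. Fix $z\in K$. The
matrix that sends every state of $A^c$ to $z$ is admissible, so $\omega_z$ is
attainable. Now fix $y\notin A$ as well. From each $x\notin A$, move to $y$ with
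probability $\min(1,k(x)/g(y))$, and to $z$ otherwise. This matrix is also
admissible, and a sojourn at $y$ has mean length $g(y)/r(y)$. Consider a cycle that
starts at $z$ and ends on re-entry to $A$. Normalizing its expected occupation
measure shows that
\begin{equation}\label{eq:extreme}
\mu^y=\frac{\omega_z+\rho^y\delta_y/r(y)}{1+\rho^y/r(y)},\qquad
\text{where }\ \rho^y=\frac{E_z[k(X_T)\wedge g(y)]}{E_zT+1},
\end{equation}
is attainable. Note that $\rho^y\to\rho(z)$ as $g(y)\to\infty$.

\begin{proposition}\label{prop:closed}
Let $m=1$ and $D=A$. If $r$ is unbounded, then for every $A$,
\[
U^*(r)=U(r)=\max_{z\in K}\frac{E_z\big[\sum_{j=0}^{T-1}r(X_j)+g(X_T)\big]}{E_zT+1}.
\]
If $r$ and $k$ are coercive, then
$L_n^*(r)=L_n(r)=\min_{x\in A_n}\omega_x^nr$ for all large $n$.
\end{proposition}

\begin{proof}
The displayed maximum is $\theta=\max_{z\in K}(\omega_zr+\rho(z))$.
Lemma~\ref{lem:max}, applied to $r+d_A-\theta e$ with $F=K$, gives $U(r)\le\theta$.
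If $r(y)\to\infty$, then $g(y)\to\infty$ and $\mu^yr\to\omega_zr+\rho(z)$. Hence
$U^*(r)\ge\theta$.

For the second claim, let $F=\{x:r(x)\le\pi r+1\}$, a finite non-empty set. For
large $n$, we have $F\subseteq A_n$ and $k\ge\max_Fg$ on $A_n^c$. By
\eqref{eq:limits}, also $\ell:=\min_{x\in F}\omega^n_xr\le\pi r+1$.
Lemma~\ref{lem:max}, applied to $\ell e-r$, shows that $\omega_x^nr\ge\ell$ for all
$x\in A_n$. Taking $c=0$ gives $L_n(r)\ge\ell$. Conversely, for $x\in F$ the matrix
sending all of $A_n^c$ to $x$ is admissible. So $\omega_x^n$ is attainable, and
$L_n^*(r)\le\ell$.
\end{proof}

\section{Convergence of the Bounds}\label{sec:conv}

Fix $z\in K$ and write $\rho_n=\rho_n(z)$. The following estimate shows that the
maximum over starting states in $U_n(f)$ costs little.

\begin{lemma}\label{lem:key}
Let $f$ be a reward, and suppose that $c\in\R_+^m$ and $\theta_0\in\R$ satisfy
$f-c\cdot r\le\theta_0$ outside a finite set. There are $C$ and $n_0$, not depending
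on the value $f(z)$, such that for $n\ge n_0$,
\[
U_n(f)\le\max\Big\{\theta_0,\ \omega_z^nf+c\cdot\rho_n+\frac{C}{(M_ne)(z)}\Big\}.
\]
Consequently, $\limsup_nU_n(f)\le\max\{\theta_0,\pi f+c\cdot\gamma\}$.
\end{lemma}

\begin{proof}
Let $F$ be a finite set containing $K$ and the exceptional set. Put
\[
C=2\max_{x\in F-\{z\}}E_x\sum_{j=0}^{\tau_z-1}
(f+c\cdot d-\theta_0e)^+(X_j)\,I(X_j\in F),
\]
with $C=0$ if $F=\{z\}$. This is finite and does not involve $f(z)$. Choose $n_0$ so
that $F\subseteq A_n$ and $P_x(\tau_z<T_n)\ge1/2$ for $x\in F$ and $n\ge n_0$.

Let $\theta$ be the asserted bound and $w=f+c\cdot d_{A_n}-\theta e$. Then $w\le0$
on $F^c$, and $M_nw(z)\le-C$. For $x\in F-\{z\}$,
\[
M_nw(x)=E_x\sum_{j=0}^{T_n\wedge(\tau_z-1)}w(X_j)+P_x(\tau_z<T_n)M_nw(z)
\le\frac C2-\frac C2=0 .
\]
Lemma~\ref{lem:max} now gives $U_n(f)\le\theta$. The last claim follows from
\eqref{eq:limits}, because $(M_ne)(z)\to\infty$.
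\end{proof}

The classes $\C_n$ decrease with $n$, so $U_n^*(f)$ has a limit. For $\phi\in\Phi$,
put $\gamma_\phi=\pi(P\phi(g)-\phi(g))$. By Jensen's inequality and
Lemma~\ref{lem:drift}, this is finite and non-negative.

\begin{theorem}\label{thm:conv}
Let $f$ be a reward.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma=0$, or if $(f-\pi f)/\bar r$ vanishes at infinity, then $L_n(f)$ and
$U_n(f)$ converge to $\pi f$.
\item In all cases, $\lim_nU_n^*(f)$ is the infimum of those $\theta$ for which some
$\phi\in\Phi$ satisfies $\pi f+\gamma_\phi\le\theta$ and satisfies the inequality
\eqref{eq:a} for all but finitely many $y$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), use Lemma~\ref{lem:key} with $\theta_0=\pi f$ and $c=(b,\dots,b)$. Take $b$
large in the first case, and $b>0$ arbitrarily small in the second. Then repeat
with $-f$.

For (ii), let $(\theta,\phi)$ be as described, normalized so that $\phi(0)=0$.
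Append to $g$ the component $\phi(g)$. Append to $r$ the component that equals
$\phi(g)-\phi(k)$ on $K^c$ and zero on $K$. By Jensen's inequality, every member of
$\C_n$ satisfies Assumption~\ref{A} for the enlarged family. So $U_n^*(f)$ is at most
the linear bound for that family. Lemma~\ref{lem:key}, with $c$ the last unit vector
and $\theta_0=\theta$, gives $\lim_nU_n^*(f)\le\theta$.

Conversely, fix $n$, and take the $\phi$ that Theorem~\ref{thm:dual} provides for
$\theta=U_n^*(f)$. It satisfies \eqref{eq:a} outside $A_n$, and \eqref{eq:weak} with
$P'=P$ gives $\pi f+\gamma_\phi\le\theta$.
\end{proof}

For one Lyapunov function, the limit is explicit. Define
\[
\zeta_f(\theta)=\max\Big\{0,\ \limsup_{g(y)\to\infty}\frac{f(y)-\theta}{r(y)}\Big\},
\]
with $\zeta_f=0$ if $g$ is bounded. Since $r\ge1$, the function $\zeta_f$ is
non-increasing and $1$-Lipschitz.

\begin{corollary}\label{cor:limit}
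If $m=1$, then $\lim_nU_n^*(f)$ is the unique root $\theta^*$ of
\[
\theta=\pi f+\gamma\,\zeta_f(\theta).
\]
In particular, $U_n^*(f)-L_n^*(f)\to0$ if and only if $\gamma=0$ or
$(f(y)-\pi f)/r(y)\to0$ as $g(y)\to\infty$.
\end{corollary}

\begin{proof}
Let $c>\zeta_f(\theta^*)$. There are $b,C>0$ such that $f-\theta^*\le cr$ on
$\{g>b\}$ and $f-\theta^*\le Cr$ everywhere. The function
$\phi(\xi)=c\xi+C\min(\xi,b)$ then satisfies \eqref{eq:a} on $K^c$ for every
$\theta\ge\theta^*$. Bounded functions have zero defect, so $\gamma_\phi=c\gamma$.
By Theorem~\ref{thm:conv}, the limit is at most $\pi f+c\gamma$. Now let
$c\searrow\zeta_f(\theta^*)$.

Conversely, let $(\theta,\phi)$ be as in Theorem~\ref{thm:conv}(ii), with
$\phi(0)=0$, and put $s=\lim_{\xi\to\infty}\phi(\xi)/\xi$. Concavity gives
$\phi(g)-\phi(k)\le r\phi(g)/g$ on $K^c$, so $\zeta_f(\theta)\le s$. The function
$\phi(\xi)-s\xi$ belongs to $\Phi$, so $\gamma_\phi\ge s\gamma$. Therefore
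$\theta\ge\pi f+\gamma\zeta_f(\theta)$, which forces $\theta\ge\theta^*$.

Finally, $\theta^*=\pi f$ exactly when $\gamma\zeta_f(\pi f)=0$. Apply this to $f$
and to $-f$.
\end{proof}

Thus, when $m=1$ and $g$ is coercive, the linear bounds of Section~\ref{sec:alg}
converge to $\pi f$ whenever any valid bounds do.

\section{Optimal Total Variation Error Bounds}\label{sec:tv}

Let the weight $v$ be a non-negative reward, and put
$\norm{\mu}_v=\sum_y|\mu(y)|v(y)$. Fix $z\in A$ with $v(z)>0$, and define
\[
\tilde v=v-2\,\frac{\omega_zv}{\omega_z(z)}\,e_z ,
\]
so that $\omega_z\tilde v=-\omega_zv$. By \eqref{eq:ratio}, we can write
$\pi=s\omega_z+\mu$ with $s=\pi(z)/\omega_z(z)$ and $\mu\ge0$. As in
\citet{Kuntz21}, a pointwise lower bound turns the norm into an expectation. For
real $t$,
\[
\norm{\pi-t\omega_z}_v\le\mu v+|s-t|\,\omega_zv
=\max\{\pi v-t\omega_zv,\ \pi\tilde v+t\omega_zv\}.
\]
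Two expectation bounds therefore control the whole distribution.

\begin{theorem}\label{thm:tv}
For every real $t$,
\[
\norm{\pi-t\omega_z}_v\le\max\{U(v)-t\omega_zv,\ U(\tilde v)+t\omega_zv\}.
\]
For $t=(U(v)-U(\tilde v))/(2\omega_zv)$, the right side equals
\[
\epsilon=\tfrac12\big(U(v)+U(\tilde v)\big).
\]
If $\gamma=0$, then $\epsilon_n\to0$, and the bound for $t=1$ also tends to zero.
\end{theorem}

\begin{proof}
Only the last sentence remains. By \eqref{eq:limits}, $\tilde v_n$ converges
uniformly to $v-2(\pi v/\pi(z))e_z$. Since $|U(f)-U(f')|\le\sup|f-f'|$,
Theorem~\ref{thm:conv}(i) gives $U_n(v)\to\pi v$ and $U_n(\tilde v_n)\to-\pi v$.
\end{proof}

The same argument applies with $U^*$ in place of $U$, and gives a bound
$\epsilon^*\le\epsilon$. We compare these bounds with the minimax error
\[
R=\inf_{\hat\pi}\sup_{P'\in\C}\norm{\hat\pi-\pi'}_v ,
\]
where $\hat\pi$ ranges over all real vectors on $S$. No algorithm that uses the data
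can guarantee an error below $R$. By \eqref{eq:attain} and the triangle inequality,
\begin{equation}\label{eq:twopoint}
\norm{\mu-\mu'}_v\le2R\quad\text{for all attainable }\mu,\mu' .
\end{equation}
For the rest of this section, $D=A$ and $z\in K$. We first show that $\epsilon^*$
always has the optimal order.

\begin{proposition}\label{prop:order}
For every $A$ and $m$, we have $R\le\epsilon^*\le2aR$, where
$a=\omega_zv/(v(z)\omega_z(z))\le\pi v/(v(z)\pi(z))$.
\end{proposition}

\begin{proof}
The first inequality holds because $\epsilon^*$ is valid throughout $\C$. The bound
on $a$ is \eqref{eq:ratio}. Since $\omega_z$ is attainable and
$|\tilde v|\le(2a-1)v$, \eqref{eq:twopoint} gives $U^*(v)-\omega_zv\le2R$ and
$U^*(\tilde v)+\omega_zv\le2(2a-1)R$. Add these inequalities.
\end{proof}

For one Lyapunov function, the inexpensive bound $\epsilon$ attains the exact
constant.

\begin{theorem}\label{thm:minimax}
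Let $m=1$, $v=r$ and $\rho=\rho(z)$.
\begin{enumerate}[label=(\roman*)]
\item If $g$ is unbounded, then $R\ge\rho/(1+\rho)$ for every $A$.
\item For infinite $S$, $R\ge\gamma/(1+\gamma)$ for every $A$, and $R_n\to0$ if and
only if $\gamma=0$.
\item If $S$ is infinite and $k$ is coercive, then $\epsilon_n/R_n\to1$. If also
$\gamma=0$, then
\[
\epsilon_n\sim R_n\sim\frac{\zeta_r(\pi r)+\zeta_r(-\pi r)}2\cdot
\frac{E_zk(X_{T_n})}{E_zT_n+1}.
\]
The first factor equals $1$ when $r$ is coercive or constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\omega=\omega_z$. For distinct $y,y'\notin A$, comparing the distributions
\eqref{eq:extreme} at these two states gives
\[
\norm{\mu^y-\mu^{y'}}_r\ge\frac{\rho^y}{1+\rho^y}+\frac{\rho^{y'}}{1+\rho^{y'}}
-\omega(y)r(y)-\omega(y')r(y').
\]
Let $g(y),g(y')\to\infty$. The last two terms vanish because $\omega r<\infty$, and
\eqref{eq:twopoint} yields (i).

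If $\gamma>0$, then $g$ is unbounded by Lemma~\ref{lem:drift}. Since $R_n$ is
non-increasing and $\rho_n\to\gamma$, part (i) gives $R\ge\gamma/(1+\gamma)$. If
$\gamma=0$, then $R_n\le\epsilon_n\to0$. This proves (ii).

For (iii), note that $g$ is coercive and that $\zeta_{\tilde r}=\zeta_r$. For
$f\in\{r,\tilde r\}$, let $W(f)$ be the unique root of
\begin{equation}\label{eq:W}
\theta=\omega f+\rho\,\zeta_r(\theta).
\end{equation}
We bound $R$ below, and $\epsilon$ above, in terms of $W(r)+W(\tilde r)$.

Put $\theta=W(f)$. If $\zeta_r(\theta)=0$, then $\omega f=\theta$. Otherwise, choose
states $y$ with $g(y)\to\infty$ and $(f(y)-\theta)/r(y)\to\zeta_r(\theta)$. Along
this sequence,
\[
\mu^yf-\theta=\frac{\omega f-\theta+\rho^y(f(y)-\theta)/r(y)}{1+\rho^y/r(y)}\to0 .
\]
In both cases, $W(f)$ is approached by attainable distributions
$s\omega+b\delta_y$, with $0<s\le1$, $b\ge0$ and $g(y)\to\infty$. Take such
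distributions $\mu=s\omega+b\delta_y$ for $r$ and $\mu'=s'\omega+b'\delta_{y'}$ for
$\tilde r$, with $y\ne y'$. Integrating $\mu-\mu'$ against $r-2r(y')e_{y'}$ gives
\begin{align*}
\norm{\mu-\mu'}_r&\ge(s-s')\omega r+br(y)+b'r(y')-2\omega(y')r(y')\\
&=\mu r+\mu'\tilde r-2\omega(y')r(y').
\end{align*}
Passing to the limit in \eqref{eq:twopoint}, we obtain
\begin{equation}\label{eq:lower}
2R\ge W(r)+W(\tilde r).
\end{equation}

For the upper bound, let $f_n$ be either $r$ or $\tilde r_n$, and put
$W_n=W_n(f_n)$. Then $\omega^n_zf_n\to\pm\pi r$ and $\rho_n\to\gamma$. The map
$\theta\mapsto\theta-\rho_n\zeta_r(\theta)$ increases with slope at least $1$. Hence
$W_n$ converges to the root $W_\infty$ of $\theta=\pm\pi r+\gamma\zeta_r(\theta)$.

Fix $\eta>0$ and put $c=\zeta_r(W_\infty)+2\eta$. Outside a finite set,
$r-W_\infty\le(c-\eta)r$, and so $f_n-cr\le W_\infty-\eta$. The functions $f_n$ differ
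from $r$ only at $z$. Lemma~\ref{lem:key} and \eqref{eq:W} thus give, for large $n$,
\[
U_n(f_n)\le\max\Big\{W_\infty-\eta,\
W_n+(c-\zeta_r(W_n))\rho_n+\frac{C\rho_n}{E_zk(X_{T_n})}\Big\}.
\]
Coercivity of $k$ implies $E_zk(X_{T_n})\to\infty$. The right side is therefore at
most $W_n+(2\eta+o(1))\rho_n$. Since $\eta$ is arbitrary, \eqref{eq:lower} yields
\[
R_n\le\epsilon_n\le\tfrac12\big(W_n(r)+W_n(\tilde r_n)\big)+o(\rho_n)
\le R_n+o(\rho_n).
\]
By (i), $\rho_n=O(R_n)$, and so $\epsilon_n/R_n\to1$. Finally, \eqref{eq:W} gives
\[
W_n(r)+W_n(\tilde r_n)=\rho_n\big(\zeta_r(W_n(r))+\zeta_r(W_n(\tilde r_n))\big).
\]
When $\gamma=0$, the two arguments of $\zeta_r$ converge to $\pi r$ and $-\pi r$.
The limiting values of $\zeta_r$ are $1$ and $1$ for coercive $r$, and $0$ and $2$
for constant $r$.
\end{proof}

\begin{remark}\label{rem:exact}
Suppose that $m=1$, $K=\{z\}$, $r=v=e$ and $g$ is unbounded. Then
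$\epsilon=R=\rho/(1+\rho)$ for \emph{every} $A$. Indeed, with $c=2/(1+\rho)$,
Lemma~\ref{lem:max} applied to $\tilde e+cd_A-(1-c)e$ gives $U(\tilde e)\le1-c$.
Also $U(e)\le1$, so $\epsilon\le\rho/(1+\rho)$, which matches
Theorem~\ref{thm:minimax}(i).
\end{remark}

\begin{remark}
For $K=\{z\}$ and $g_1=g$, the total variation bound in Section 4 of \citet{IG22}
is at least $2E_zg(X_T)/E_zT\ge2\rho$. It is thus asymptotically at least twice
ours when $\gamma=0$, $k$ is coercive, and $r$ is coercive or constant. For $m\ge2$,
or when $k$ is not coercive, we have not determined the minimax constant in general.
Proposition~\ref{prop:order} then gives $R$ up to a factor independent of $A$.
\end{remark}

\section{Extension to Markov Jump Processes}\label{sec:jump}

Consider an irreducible, non-explosive, positive recurrent jump process, with rate
matrix $Q$, jump rates $\lambda(x)=-Q(x,x)$, and equilibrium distribution $\pi$.
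Replace the drift conditions in Assumption~\ref{A} by the requirement that $Qg$ be
finite on $K$ and $Qg\le-r$ on $K^c$. The corresponding theorem of \citet{IG22} also
assumes that the reward dominates $\lambda$, which makes the embedded chain positive
recurrent; they remark that this assumption can be relaxed. We need no such
condition.

Let $Y$ be the embedded chain, $P$ its transition matrix, and $T$ its exit time from
$A$. Put $d=Qg$ and
\[
M(x,y)=\frac1{\lambda(y)}E_x\sum_{j=0}^TI(Y_j=y).
\]
Define $\omega_x=M(x,\cdot)/(Me)(x)$, $\rho(z)=\omega_zd_A$ and $\gamma=\pi d$, with
$d_A$, $U$ and $L$ as before.

\begin{theorem}
With these definitions, Theorems~\ref{thm:linear}, \ref{thm:conv}(i) and
\ref{thm:tv} hold for the jump process.
\end{theorem}

\begin{proof}
The chain $Y$ is recurrent, with invariant measure $\pi(y)\lambda(y)$
\citep[Theorems 3.4.1 and 3.5.1]{Norris97}. Since $d=\lambda(Pg-g)$,
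Lemma~\ref{lem:drift} shows that $d$ is $\pi$-integrable and $\gamma\ge0$. The
derivations of \eqref{eq:ratio} and \eqref{eq:mix} use only recurrence. Apply them to
$Y$ and divide by $\lambda(y)$. This gives the mixture representation of $\pi$, the
inequality $\omega_z(y)/\omega_z(z)\le\pi(y)/\pi(z)$, and monotone convergence in that
inequality as $A_n\nearrow S$. Hence \eqref{eq:limits} holds.

In the proofs of Lemmas~\ref{lem:max} and~\ref{lem:key}, divide each summand by
$\lambda(Y_j)$. Recurrence gives $(M_ne)(z)\ge M_n(z,z)\to\infty$. The three theorems
use nothing else.
\end{proof}

Our optimality results are asserted only in discrete time.

\section{The Role of the Lyapunov Function}\label{sec:role}

We first give a test for $\gamma=0$ that needs no second Lyapunov function.

\begin{proposition}\label{prop:test}
If $E_x(g_i(X_1)-g_i(x))^+\le C\bar r(x)$ for all $x$, then $\gamma_i=0$.
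\end{proposition}

\begin{proof}
Let $X_0$ have distribution $\pi$, and put $\Delta=g_i(X_1)-g_i(X_0)$. Its positive
part is integrable, and so is its conditional mean $d_i(X_0)$. Hence $\Delta$ is
integrable, with mean $\gamma_i$. The variables
$(g_i(X_1)\wedge b)-(g_i(X_0)\wedge b)$ have mean zero, are dominated by $|\Delta|$,
and converge to $\Delta$ as $b\to\infty$.
\end{proof}

For example, consider an irreducible chain $X_{n+1}=(X_n+Z_{n+1})^+$ with
independent, identically distributed integer increments. Suppose that
$-\infty<EZ_1<0$ and $E(Z_1^+)^2=\infty$. Assumption~\ref{A} holds with $r=e$ and
$g(x)=2x/|EZ_1|$ outside a large interval $K=\{0,\dots,b\}$. The equilibrium mean is
infinite \citep[Theorem X.2.1]{Asmussen03}, so $\pi g=\infty$ and the convergence
result of \citet{IG22} does not apply. Proposition~\ref{prop:test} gives $\gamma=0$.
So our bounds converge, and they are asymptotically minimax by
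Theorem~\ref{thm:minimax}.

We next show that the defect can be positive. Let $P(x,x+1)=p$ and
$P(x,(x-1)^+)=q=1-p$ on $\{0,1,\dots\}$, where $0<p<q$. Then
$\pi(x)=(1-p/q)(p/q)^x$. Take $K=\{0\}$, $r=e$ and, for $b\ge0$,
\[
g(x)=\frac{x}{q-p}+b\big((q/p)^x-1\big).
\]
Here $d(x)=-1$ for $x\ge1$, and $d(0)=p/(q-p)+b(q-p)$. Hence
\[
\gamma=b(q-p)^2/q .
\]
The Lyapunov assumption of \citet{IG22} holds with $g_1=g_2=g$. Yet for $b>0$, no
algorithm that knows $g$ and inspects finitely many rows of $P$ can certify an
error $\norm{\hat\pi-\pi}_e$ below $\gamma/(1+\gamma)$. By
Corollary~\ref{cor:limit}, the best lower bounds on $\pi(0)$ converge to
$\pi(0)/(1+\gamma)$.

Finally, the same chain shows the value of knowing where $A$ is re-entered. Let
$b=0$ and $A=\{0,\dots,a\}$. Since $E_0T$ is of order $(q/p)^a$,
Remark~\ref{rem:exact} shows that the minimax error for $D=A$ is of order
$a(p/q)^a$.

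Now take $D=\{a\}$ and $z=a$. By \eqref{eq:mix}, $\pi=s\omega_a+\sigma$, with
$\sigma$ concentrated on $A^c$ and of mass $1-s$. Since $d_A=d$ and $\gamma=0$, we
have $s\,\omega_ad_A=1-s$. Choosing $c=2s$ in Theorem~\ref{thm:linear} gives
$U(\tilde e)\le1-2s$. Therefore
\[
\epsilon\le1-s\le\pi(A^c)=(p/q)^{a+1}.
\]
This improves by a factor of order $a$ on every bound that ignores the re-entry set.

\end{document}
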